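\documentclass[a4paper,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defin}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand\cB{{\mathcal B}}
\newcommand\cH{{\mathcal H}}
\newcommand\cP{{\mathcal P}}
\newcommand\cR{{\mathcal R}}
\newcommand\bR{{\mathbb R}}
\newcommand\bZ{{\mathbb Z}}
\newcommand\ve{\varepsilon}
\newcommand\vs{\varsigma}
\newcommand\leb{{\mathbf m}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\av}{av}

\numberwithin{equation}{section}

\title[A short construction of inducing schemes]{A short construction of inducing schemes for multi-dimensional piecewise expanding maps}
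\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Eslami's theorem that a multi-dimensional piecewise expanding map with controlled complexity induces a Gibbs-Markov map with finitely many images and exponential tails. At regular times we stop every piece that can be stopped, and we show that a quantity measuring the boundary of the remaining set is at least halved in each round.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Young's towers \cite{You98,You99} reduce many statistical questions about a dynamical system to the construction of an induced Markov map and an estimate of its return time. For piecewise expanding maps in dimension greater than one, the obstacles to this construction are geometric. The discontinuities break images into pieces of uncontrolled shape, and every piece that returns leaves a hole, and hence more boundary, in the set that has not yet returned. Eslami \cite[Theorem~1]{Esl20}, building on \cite{Esl17}, proved that expansion, bounded distortion and a bound on complexity nevertheless give an induced Gibbs-Markov map with finitely many images and exponential tails. Such schemes are applied to intermittent maps in \cite{EMV19}.

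Our aim is a simpler proof of this theorem, with the same hypotheses and the same conclusion. The proofs in \cite{Esl17,Esl20}, which are the only ones we know in this generality, iterate standard families. These are weighted collections of densities whose domains are kept small by artificial chopping. One waits until the ratio of boundary to mass has recovered to a fixed level, and then removes one cube from each domain that is large enough. One has to bound from below both the mass removed and the mass left, and the new boundary is estimated by a geometric lemma from \cite{BT08}.

We make two changes. The first is to remove \emph{all} the cubes that fit, and to follow the size of the boundary \emph{without dividing by the mass}. Everything that is left then lies near the old boundary, so its mass is a small multiple of the size of that boundary. This turns the additive term of the growth lemma into a contraction. Recovery times, lower bounds on mass and the geometric lemma are no longer needed. The second change is to prove the growth lemma for open sets of any size, by averaging the complexity hypothesis over all balls of a fixed radius. This removes the chopping, and with it the standard families. What remains is a decreasing sequence of open sets and a single recursive inequality, \eqref{eq:halving}.

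Several ingredients come from earlier work. Our measure of the boundary is Chernov's $Z$-function \cite{Che99} without its normalization, and Lemma~\ref{lem:growth} is a version of the growth lemmas of \cite{Che99,BT08,Esl20}. Those papers use Fubini's theorem to select a chopping grid, and integration over small balls is familiar from the quasi-H\"older norm in \cite{Sau00}. Stopping on the elements of a fixed finite partition is taken from \cite{Esl20}; see \cite{Dem05} for interval maps. The way we absorb the additive term resembles the proof of quasi-compactness from a Lasota--Yorke inequality by finite-rank approximation \cite{Ryc83}.

We also treat the full-branched variants in \cite{Esl20}. Corollary~1 of that paper is obtained without its ergodicity assumption. Its Theorems~2 and~3, in which the base is prescribed, need a further recurrence assumption (Remark~\ref{rem:example}), and we prove them under a necessary and sufficient one.

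The results are stated in Section~\ref{sec:results}. They are deduced in Sections~\ref{sec:proof1} and~\ref{sec:proof2} from lemmas whose proofs are postponed to Sections~\ref{sec:lemmas} and~\ref{sec:toolbox}. The main theorem needs only Lemmas~\ref{lem:cut} and~\ref{lem:growth}.

In the cookie-dough picture of \cite{Esl20}, our recipe is to cut out every cookie that fits before rolling again. The scraps are thin, so to see that the dough runs out it is enough to watch their edges.

\section{Setting and assumptions}
\label{sec:setting}

Let $\leb$ be Lebesgue measure on $\bR^d$, and let $\cB(x,r)$ denote an open Euclidean ball. By a \emph{partition} of a set we mean a countable family of disjoint non-empty open subsets that covers it up to a null set. For a bounded open set $V$ and $\ve>0$, put
\[
\partial_\ve V=\{x\in V:\dist(x,\partial V)<\ve\}=\{x\in V:\cB(x,\ve)\not\subset V\}.
\]
The second description shows that
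\begin{equation}\label{eq:cap}
\partial_\ve(V\cap W)=(W\cap\partial_\ve V)\cup(V\cap\partial_\ve W).
\end{equation}
We say that $V$ has \emph{thin boundary} if $\sup_{\ve>0}\leb(\partial_\ve V)/\ve<\infty$.

The setting is that of \cite[Section~2]{Esl20}. The space $X\subset\bR^d$ is bounded, is taken to be open as in \cite[Remark~1]{Esl20}, and has thin boundary. The map $T:X\to X$ is \emph{piecewise invertible}: there is a partition $\cP=\{O_h\}_{h\in\cH}$ of $X$ such that each $T:O_h\to TO_h$ is a homeomorphism, non-singular in both directions, with inverse $h$. The sets $TO_h$ are open by invariance of domain. The inverse branches $h:T^nO_h\to O_h$ of $T^n$ form the set $\cH^n$, and their ranges $O_h$ form a partition $\cP^n$ of $X$. The only element of $\cH^0$ is the identity. Let $Jh=d(\leb\circ h)/d\leb$. There are three hypotheses.

\begin{enumerate}[label=\textbf{(H\arabic*)},ref=(H\arabic*),leftmargin=*,itemsep=4pt]
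\item\label{H1} \textbf{Uniform expansion.} For some $\ve_1>0$ and $\Lambda\in(0,1)$, we have $|h(x)-h(y)|\le\Lambda|x-y|$ whenever $h\in\cH$, $x,y\in TO_h$ and $|x-y|\le\ve_1$.

\item\label{H2} \textbf{Bounded distortion.} For some $\alpha\in(0,1]$ and $\tilde D\ge0$, we have $Jh(x)\le e^{\tilde D|x-y|^\alpha}Jh(y)$ whenever $h\in\cH$ and $x,y\in TO_h$.

\item\label{H3} \textbf{Controlled complexity.} For some integer $n_0\ge1$, some $\ve_2>0$ and some $0\le\sigma<\Lambda^{-n_0}-1$, we have
\begin{equation}\label{eq:complexity}
\sum_{h\in\cH^{n_0}}\leb\bigl(h(\partial_\ve T^{n_0}(I\cap O_h))\setminus\partial_{\Lambda^{n_0}\ve}I\bigr)\le\sigma\,\leb(\partial_{\Lambda^{n_0}\ve}I)
\end{equation}
whenever $I\subset X$ is open, $\diam I\le\ve_2$ and $\ve<\ve_2$. The same holds with any $1\le r<n_0$ in place of $n_0$ and a finite constant $\bar C$ in place of $\sigma$.
\end{enumerate}

Put $D=\tilde D/(1-\Lambda^\alpha)$. If $h\in\cH^n$, $x,y\in T^nO_h$ and $|x-y|\le\ve_1$, then \ref{H1}, \ref{H2} and the chain rule give
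\begin{equation}\label{eq:iterates}
|h(x)-h(y)|\le\Lambda^n|x-y|,\qquad Jh(x)\le e^{D|x-y|^\alpha}Jh(y).
\end{equation}
Let $\lambda=\Lambda^{n_0}$. Since $(1+\sigma)\lambda<1$, we can fix $0<\eta\le\frac12\min\{\ve_1,\ve_2\}$ so small that
\[
\theta:=K(1+\sigma)\lambda<1,\qquad\text{where } K:=e^{D(2\eta)^\alpha}.
\]
On a set of diameter at most $2\eta$, the Jacobian of any $h\in\cH^n$ varies by a factor of at most $K$. So for measurable $E,F\subset T^nO_h$ with $\diam(E\cup F)\le2\eta$,
\begin{equation}\label{eq:compare}
\leb(E)\le c\,\leb(F)\quad\Longrightarrow\quad\leb(h(E))\le Kc\,\leb(h(F)).
\end{equation}
Finally, set
\begin{equation}\label{eq:constants}
L=\frac{d}{(1-\theta)\eta},\qquad \delta=\frac1{4L}\le\frac\eta4 .
\end{equation}

\section{Statement of the main results}
\label{sec:results}

A piecewise invertible map is \emph{Gibbs-Markov} if it satisfies \ref{H1} and \ref{H2} and the image of each element of its partition is, mod $0$, a union of elements. The main theorem is the following.

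\begin{thm}[{\cite[Theorem~1]{Esl20}}]\label{thm:GM}
Under \ref{H1}--\ref{H3}, there are a partition $\cP'$ of $X$ refining $\cP$ and a function $\tau:X\to\bZ^+$, constant on each element of $\cP'$, with the following properties.
\begin{enumerate}[label=(\alph*)]
\item $G=T^\tau:X\to X$ is Gibbs-Markov with respect to $\cP'$ and has finitely many images.
\item $\tau$ has exponential tails: $\leb(\tau>n)\le C\kappa^n$ for some $C>0$, $\kappa\in(0,1)$ and all $n$.
\end{enumerate}
\end{thm}

\begin{defin}
Let $Z\subset X$ be a non-empty open set with $\diam Z\le\delta$. A \emph{copy} of $Z$ of \emph{order} $n\ge1$ is a set $h(Z)$, where $h\in\cH^n$ and $Z\subset T^nO_h$. A \emph{full-branched scheme} on $Z$ is a partition of $Z$ into copies of $Z$. Its return time $\tilde\tau$ is equal, on each copy, to the order of that copy.
\end{defin}

Each copy lies in an element of $\cP$. By \eqref{eq:iterates}, the map $\tilde G=T^{\tilde\tau}:Z\to Z$ defined by such a scheme is a full-branched Gibbs-Markov map.

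\begin{cor}\label{cor:full}
Under \ref{H1}--\ref{H3}, one of the images of $G$ carries a full-branched scheme with exponential tails.
\end{cor}

The base and finitely many of the branches can also be prescribed.

\begin{thm}\label{thm:prescribed}
Assume \ref{H1}--\ref{H3}. Let $Z\subset X$ be a non-empty open set such that $\diam Z\le\delta$, $\leb(X\cap\partial Z)=0$, and both $Z$ and $X\setminus\cl Z$ have thin boundary. Then $Z$ carries a full-branched scheme if and only if
\begin{equation}\label{eq:R}
\text{every non-empty open subset of $Z$ contains a copy of $Z$.}
\end{equation}
In that case, every finite family of disjoint copies of $Z$ inside $Z$ is part of a full-branched scheme on $Z$ with exponential tails.
\end{thm}

\begin{rem}
If $Z$ has a nice boundary in the sense of \cite{Esl20}, then $Z$ and $X\setminus\cl Z$ have thin boundary (take $I=X$ in that definition). The full recurrence assumed in \cite[Theorem~2]{Esl20} supplies finitely many disjoint copies inside $Z$ whose orders have greatest common divisor $1$. Prescribing them gives $\gcd\{n:\leb(\tilde\tau=n)>0\}=1$. The hypothesis of \cite[Theorem~3]{Esl20} supplies a copy $h(Z)\subset O_h\subset Z$ of order $1$. Prescribing it gives $\leb(O_h\cap\{\tilde\tau=1\})>0$. Thus, for open $Z$ with null boundary, the conclusions of both theorems hold whenever $Z$ carries any full-branched scheme at all.
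\end{rem}

\section{Proof of Theorem~\ref{thm:GM} and Corollary~\ref{cor:full}}
\label{sec:proof1}

For an open set $U\subset X$ and $n\ge0$, we measure the boundary of $U$ at time $n$ by
\[
\partial^n_\ve U=\bigcup_{h\in\cH^n}h\bigl(\partial_\ve T^n(U\cap O_h)\bigr),\qquad
\beta_n(U)=\sup_{\ve>0}\frac{\leb(\partial^n_\ve U)}{\ve}.
\]
In particular, $U$ has thin boundary exactly when $\beta_0(U)<\infty$.

A \emph{tiling} is a finite partition $\cR$ of $X$ into sets, called \emph{tiles}, that have thin boundary and diameter at most $\delta$. By \eqref{eq:cap}, the non-empty intersections of $X$ with the open cubes of a fine grid form a tiling. A \emph{cell} of \emph{order} $n\ge1$ is a set $h(R)$, where $h\in\cH^n$ and $R\subset T^nO_h$ is a tile. Cells, like copies, are always considered together with their branch $h$. Cells are open, and distinct cells of the same order are disjoint.

We use two estimates. The first is Lemma~\ref{lem:growth}: for every open $U\subset X$ and all $n\ge0$, $p\ge1$,
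\begin{equation}\label{eq:growth}
\beta_{n+pn_0}(U)\le\theta^p\beta_n(U)+L\,\leb(U).
\end{equation}
The second is Lemma~\ref{lem:cut}: removing from $U$ all the cells of order $n$ that it contains, together with a null set, leaves an open set $U'$ with
\begin{equation}\label{eq:cut}
\beta_n(U')\le C_\cR\,\beta_n(U),\qquad \leb(U')\le\delta\,\beta_n(U).
\end{equation}
The constant $C_\cR$ depends on the tiling, but not on $U$ or $n$.

\begin{prop}\label{prop:exhaust}
Fix a tiling. If $U\subset X$ is open and $\beta_n(U)<\infty$ for some $n\ge1$, then $U$ has a partition into cells whose order, as a function on $U$, has exponential tails.
\end{prop}

\begin{proof}
Choose $p\ge1$ with $\theta^pC_\cR\le1/4$, and let $t_k=n+kpn_0$. Start with $U_0=U$. Given $U_k$, select all the cells of order $t_k$ contained in it, and let $U_{k+1}$ be the open set left after their removal. By \eqref{eq:growth}, \eqref{eq:cut} and $L\delta=1/4$,
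\begin{equation}\label{eq:halving}
\begin{split}
\beta_{t_{k+1}}(U_{k+1})&\le\theta^p\beta_{t_k}(U_{k+1})+L\,\leb(U_{k+1})\\
&\le(\theta^pC_\cR+L\delta)\,\beta_{t_k}(U_k)\le\tfrac12\,\beta_{t_k}(U_k).
\end{split}
\end{equation}
Hence $\leb(U_{k+1})\le\delta\,\beta_{t_k}(U_k)\le2^{-k}\delta\,\beta_n(U)$. It follows that the selected cells form a partition of $U$. Those of order greater than $t_k$ lie in $U_{k+1}$, which gives exponential tails with $\kappa=2^{-1/(pn_0)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:GM}]
Fix a tiling. Every tile $R$ has $\beta_{n_0}(R)<\infty$ by \eqref{eq:growth}, so Proposition~\ref{prop:exhaust} partitions it into cells. Let $\cP'$ consist of all these cells, and let $\tau$ be their order. Then $\cP'$ refines $\cP$, and (b) holds because there are finitely many tiles. The map $G=T^\tau$ sends each element of $\cP'$ homeomorphically onto a tile, and each tile is a union of elements of $\cP'$ mod $0$. Since tiles have diameter less than $\ve_1$, \eqref{eq:iterates} gives uniform expansion and bounded distortion on the whole of each branch. This proves (a).
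\end{proof}

For the full-branched results, we associate with $G$ a directed graph on $\cR$. It has an edge $R\to R'$ when $R$ contains an element of $\cP'$ with image $R'$. Let $\Gamma(R)$ be the set of tiles that can be reached from $R$ by a path of positive length; it is never empty. A tile $Z$ is \emph{recurrent} if $Z\in\Gamma(R)$ for every $R\in\Gamma(Z)$.

\begin{proof}[Proof of Corollary~\ref{cor:full}]
Choose a tile $R_0$ for which $\Gamma(R_0)$ is minimal under inclusion. Then $\Gamma(R)=\Gamma(R_0)$ for all $R\in\Gamma(R_0)$, so any $Z\in\Gamma(R_0)$ is recurrent. Now apply Lemma~\ref{lem:return}.
\end{proof}

\section{Proof of Theorem~\ref{thm:prescribed}}
\label{sec:proof2}

\begin{proof}[Proof of Theorem~\ref{thm:prescribed}]
If $Z$ carries a full-branched scheme, then the $k$-cylinders of $\tilde G$ partition $Z$ into copies of diameter at most $\Lambda^k\delta$. This implies \eqref{eq:R}.

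Conversely, assume \eqref{eq:R}, and let a finite family of disjoint copies inside $Z$ be given. By \eqref{eq:R} we may suppose that it is not empty.

\begin{enumerate}[label=(\arabic*),leftmargin=*,itemsep=3pt]
\item Take the tiling formed by $Z$ and the non-empty intersections of $X\setminus\cl Z$ with the cubes of a fine grid. Copies of $Z$ are cells for this tiling. Mark the given copies. In each tile other than $Z$ that contains a copy of $Z$, mark one such copy.

\item From each tile remove its marked cells, in increasing order, as in Lemma~\ref{lem:cut}. A removal at order $n$ discards only points outside $\bigcup\cP^n$ and points in the closures of the removed cells, so it leaves the marked cells of higher order intact. By Lemma~\ref{lem:cut}(a) and Remark~\ref{rem:onestep}, the open set $U$ left at the end has $\beta_n(U)<\infty$ for some $n\ge1$. Partition it by Proposition~\ref{prop:exhaust}. We obtain $\cP'$, $\tau$ and $G$ as in the proof of Theorem~\ref{thm:GM}, and every marked cell now belongs to $\cP'$.

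\item Let $R\in\Gamma(Z)$. Composing the branches along a path from $Z$ to $R$ gives a cell $g(R)\subset Z$, of order $j$ say. By \eqref{eq:R}, it contains a copy $h(Z)$. Since $Z$ contains a copy of itself, every copy contains copies of arbitrarily high order, so we may assume that $h(Z)$ has order greater than $j$. Then $T^jh(Z)$ is a copy of $Z$ inside $R$. Therefore $R$ contains a marked copy, and $R\to Z$.
\end{enumerate}

Thus $Z$ is recurrent, and Lemma~\ref{lem:return} gives the required scheme.
\end{proof}

\begin{rem}\label{rem:example}
Theorems~2 and~3 of \cite{Esl20} are stated without a condition such as \eqref{eq:R}, but one is needed. Cut $X=(0,2)$ at the points $2^{-j}$, $j\ge2$, and $i/4$, $2\le i\le7$. Let $T$ map the intervals inside $(0,1/4)$ affinely onto $(0,1)$, and the others affinely onto $(1,2)$. Then \ref{H1} and \ref{H2} hold with $\Lambda=1/4$ and $\tilde D=0$.

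We check \ref{H3} with $n_0=1$, $\ve_2=1/8$ and $\sigma=5/2<3$. Both sides of \eqref{eq:complexity} are additive over the components of $I$, so let $I$ be an interval. If $\leb(I)\le\ve/2$, the left side vanishes. Otherwise the right side is $5\ve/4$. Each $O_h$ meeting $I$ contributes at most $2\ve\,\leb(O_h)$ to the left side, and these intervals have total length at most $1/8+2/4=5/8$, as required.

For $k\ge2$, the interval $Z=(0,2^{-k})$ contains two distinct elements $O_h$, $O_{h'}$ of $\cP$, both with image $(0,1)$. The branches $h$ and $h'\circ h$ make $Z$ fully recurrent at times $1$ and $2$. With $Z'=(0,2^{1-k})$, the hypotheses of both theorems are therefore satisfied. However, almost every orbit eventually stays in $(1,2)$, so $T$ induces no map of $Z$ into itself.
\end{rem}

\section{Supplementary lemmas}
\label{sec:lemmas}

Throughout this section a tiling $\cR$ is fixed. The first lemma proves \eqref{eq:cut}.

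\begin{lem}[Removing cells]\label{lem:cut}
Let $U\subset X$ be open and $n\ge1$. For each $h\in\cH^n$, let $\cR_h$ be a set of tiles contained in $V_h:=T^n(U\cap O_h)$, and put
\[
V_h'=V_h\setminus\bigcup_{R\in\cR_h}\cl R,\qquad U'=\bigcup_{h\in\cH^n}h(V_h').
\]
The open set $U'$ and the cells $h(R)$, with $h\in\cH^n$ and $R\in\cR_h$, are disjoint and cover $U$ mod $0$. Moreover:
\begin{enumerate}[label=(\alph*)]
\item $\beta_n(U')\le C_\cR\,\beta_n(U)$, where $C_\cR$ is independent of $U$, $n$ and the sets $\cR_h$;
\item if each $\cR_h$ consists of all the tiles contained in $V_h$, then $\leb(U')\le\delta\,\beta_n(U)$.
\end{enumerate}
\end{lem}

\begin{proof}
For a tile $R$, let $R^\ve=\{x\in X\setminus R:\dist(x,R)<\ve\}$. Almost every point of $R^\ve$ lies in some other tile $R'$, and hence in $\partial_\ve R'$. There are finitely many tiles, each with thin boundary and positive measure, so there is a constant $A\ge1/\delta$ such that
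\begin{equation}\label{eq:collar}
\leb(R^\ve)\le A\ve\,\leb(R)\qquad\text{for all }R\in\cR,\ \ve>0.
\end{equation}
In particular $X\cap\partial R$ is null, which gives the first assertion.

(a) A ball that is not contained in $V_h'$ either leaves $V_h$ or meets a removed tile. Hence
\[
\partial_\ve V_h'\subset\partial_\ve V_h\cup\bigcup_{R\in\cR_h}(V_h\cap R^\ve).
\]
If $\ve\le\delta$, then $\diam(R\cup R^\ve)\le3\delta\le2\eta$. So \eqref{eq:collar} and \eqref{eq:compare} give $\leb(h(V_h\cap R^\ve))\le KA\ve\,\leb(h(R))$ for $R\in\cR_h$. The cells $h(R)$ are disjoint subsets of $U$, and summing over $R$ and $h$ yields
\[
\leb(\partial_\ve^nU')\le\leb(\partial_\ve^nU)+KA\ve\,\leb(U).
\]
This also holds for $\ve>\delta$, because then $KA\ve\ge1$. Taking $\ve=\diam X$ in the definition of $\beta_n$ shows that $\leb(U)\le\beta_n(U)\diam X$. Thus (a) holds with $C_\cR=1+KA\diam X$.

(b) Almost every $x\in V_h'$ lies in a tile $R$. This tile was not removed, so $R\not\subset V_h$. Since $R\subset\cB(x,\delta)$, we get $x\in\partial_\delta V_h$. Therefore $U'\subset\partial^n_\delta U$ mod $0$.
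\end{proof}

The second lemma is the standard passage from finitely many images to one; compare \cite[Section~4]{Gou06}. It is not used for Theorem~\ref{thm:GM}.

\begin{lem}[First return]\label{lem:return}
Let $\cP'$ be a partition of $X$ into cells, each contained in a tile, whose order $\tau$ has exponential tails. If the tile $Z$ is recurrent for $G=T^\tau$, then $Z$ carries a full-branched scheme with exponential tails. The scheme includes every element of $\cP'$ that lies in $Z$ and has image $Z$.
\end{lem}

\begin{proof}
Let $\vs$ be the first return time of $G$ to $Z$, defined on $Z$. Put $\tau_k=\sum_{\ell<k}\tau\circ G^\ell$ and $\tilde\tau=\tau_\vs$. Every $k$-cylinder $E$ of $G$ is a cell of order $\tau_k|_E$, and $R=G^kE$ is a tile. Writing $\av$ for Lebesgue averages, \eqref{eq:iterates} gives
\begin{equation}\label{eq:av}
K^{-1}\av_Rf\le\av_E(f\circ G^k)\le K\av_Rf\qquad\text{for }f\ge0.
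\end{equation}
Each set $\{\vs=k\}$ is a union of $k$-cylinders with image $Z$, and these are copies of $Z$. They form the scheme, provided that $\vs$ is finite almost everywhere.

By recurrence, there are $q\ge1$ and $c\in(0,1)$ such that, in each tile of $\Gamma(Z)$, a proportion at least $c$ of the points is sent into $Z$ by one of $G,\dots,G^q$. For $k\ge1$, the set $\{\vs>k\}$ is a union of $k$-cylinders with images in $\Gamma(Z)$. So \eqref{eq:av} gives $\leb(\vs>k+q)\le(1-c/K)\,\leb(\vs>k)$, and $\vs$ has exponential tails.

Choose $s>0$ with $M:=K\max_{R\in\cR}\av_Re^{s\tau}<\infty$. By \eqref{eq:av} and induction, $\int_Ze^{s\tau_k}\,d\leb\le M^k\leb(Z)$. Hence
\[
\leb(\tilde\tau>n)\le\leb(\vs>k)+\leb(Z\cap\{\tau_k>n\})\le\leb(\vs>k)+M^ke^{-sn}\leb(Z).
\]
Take $k=\lfloor\gamma n\rfloor$, where $\gamma>0$ is so small that $M^\gamma<e^s$. Both terms then decay exponentially in $n$.
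\end{proof}

\section{Toolbox: the growth lemma}
\label{sec:toolbox}

It remains to prove \eqref{eq:growth}. This is the only place where the complexity bound \eqref{eq:complexity} is used.

\begin{lem}[Growth lemma]\label{lem:growth}
For every open set $U\subset X$ and every $n\ge0$,
\begin{equation}\label{eq:onestep}
\beta_{n+n_0}(U)\le\theta\,\beta_n(U)+\frac d\eta\,\leb(U).
\end{equation}
Consequently, \eqref{eq:growth} holds for all $p\ge1$.
\end{lem}

\begin{proof}
If $\ve\ge\eta$, then $\leb(\partial_\ve^{n+n_0}U)/\ve\le\leb(U)/\eta$. So let $\ve<\eta$. Fix $g\in\cH^n$, put $V=T^n(U\cap O_g)$, and let $\mu$ be the measure on $V$ given by $\mu(E)=\leb(g(E))$.

For $z\in\bR^d$, let $\cB_z=\cB(z,\eta)$ and $I=V\cap\cB_z$. A ball that is not contained in $T^{n_0}(V\cap O_h)$ is not contained in the smaller set $T^{n_0}(I\cap O_h)$ either. Hence $\cB_z\cap\partial_\ve^{n_0}V\subset\partial_\ve^{n_0}I$, and \eqref{eq:complexity} gives
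\[
\leb(\cB_z\cap\partial_\ve^{n_0}V)\le(1+\sigma)\,\leb(\partial_{\lambda\ve}I).
\]
Both sets lie in $I$, whose diameter is at most $2\eta$. By \eqref{eq:compare} and \eqref{eq:cap},
\[
\mu(\cB_z\cap\partial_\ve^{n_0}V)\le K(1+\sigma)\bigl[\mu(\cB_z\cap\partial_{\lambda\ve}V)+\mu(V\cap\partial_{\lambda\ve}\cB_z)\bigr].
\]

We integrate this over $z\in\bR^d$ and divide by the volume of $\cB_z$. A point $x$ belongs to $\cB_z$ exactly when $z\in\cB_x$. It belongs to $\partial_{\lambda\ve}\cB_z$ exactly when $\eta-\lambda\ve<|z-x|<\eta$, and this shell occupies a proportion $1-(1-\lambda\ve/\eta)^d\le d\lambda\ve/\eta$ of $\cB_x$. Fubini's theorem therefore gives
\[
\mu(\partial_\ve^{n_0}V)\le K(1+\sigma)\Bigl[\mu(\partial_{\lambda\ve}V)+\frac{d\lambda\ve}{\eta}\,\mu(V)\Bigr].
\]

The branches of $T^{n+n_0}$ with range in $O_g$ are the compositions $g\circ h$ with $h\in\cH^{n_0}$. So $g(\partial_\ve^{n_0}V)=O_g\cap\partial_\ve^{n+n_0}U$. Summing over $g$, we obtain
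\[
\leb(\partial_\ve^{n+n_0}U)\le K(1+\sigma)\Bigl[\leb(\partial^n_{\lambda\ve}U)+\frac{d\lambda\ve}{\eta}\,\leb(U)\Bigr]
\le\ve\theta\Bigl[\beta_n(U)+\frac d\eta\,\leb(U)\Bigr].
\]
Since $\theta<1$, this proves \eqref{eq:onestep}. Iterating it and summing the geometric series gives \eqref{eq:growth}, with $L$ as in \eqref{eq:constants}.
\end{proof}

\begin{rem}\label{rem:onestep}
If $\beta_n(U)<\infty$, then $\beta_{n+1}(U)<\infty$. For $n_0=1$ this is contained in \eqref{eq:onestep}. For $n_0>1$, repeat the proof with $1$, $\Lambda$, $\bar C$ in place of $n_0$, $\lambda$, $\sigma$. The last display then holds with the finite constant $K(1+\bar C)\Lambda$ in place of $\theta$. This remark is used only for Theorem~\ref{thm:prescribed}, so Theorem~\ref{thm:GM} and Corollary~\ref{cor:full} do not need the last sentence of \ref{H3}.
\end{rem}

\begin{thebibliography}{EMV19}

\bibitem[BT08]{BT08}
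P.~B\'alint and I.~P.~T\'oth, \emph{Exponential decay of correlations in multi-dimensional dispersing billiards}, Ann. Henri Poincar\'e \textbf{9} (2008), 1309--1369.

\bibitem[Che99]{Che99}
N.~Chernov, \emph{Statistical properties of piecewise smooth hyperbolic systems in high dimensions}, Discrete Contin. Dynam. Systems \textbf{5} (1999), 425--448.

\bibitem[Dem05]{Dem05}
M.~F.~Demers, \emph{Markov extensions for dynamical systems with holes: an application to expanding maps of the interval}, Israel J. Math. \textbf{146} (2005), 189--221.

\bibitem[Esl17]{Esl17}
P.~Eslami, \emph{On piecewise expanding maps}, arXiv:1711.09245.

\bibitem[Esl20]{Esl20}
P.~Eslami, \emph{Inducing schemes for multi-dimensional piecewise expanding maps}, arXiv:2002.06679. All references are to the version dated February 14, 2020.

\bibitem[EMV19]{EMV19}
P.~Eslami, I.~Melbourne and S.~Vaienti, \emph{Sharp statistical properties for a family of multidimensional nonMarkovian nonconformal intermittent maps}, arXiv:1904.03184.

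\bibitem[Gou06]{Gou06}
S.~Gou\"ezel, \emph{Decay of correlations for nonuniformly expanding systems}, Bull. Soc. Math. France \textbf{134} (2006), 1--31.

\bibitem[Ryc83]{Ryc83}
M.~Rychlik, \emph{Bounded variation and invariant measures}, Studia Math. \textbf{76} (1983), 69--80.

\bibitem[Sau00]{Sau00}
B.~Saussol, \emph{Absolutely continuous invariant measures for multidimensional expanding maps}, Israel J. Math. \textbf{116} (2000), 223--248.

\bibitem[You98]{You98}
L.-S.~Young, \emph{Statistical properties of dynamical systems with some hyperbolicity}, Ann. of Math. (2) \textbf{147} (1998), 585--650.

\bibitem[You99]{You99}
L.-S.~Young, \emph{Recurrence times and rates of mixing}, Israel J. Math. \textbf{110} (1999), 153--188.

\end{thebibliography}

\end{document}
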